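\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\lmdimM}{\underline{\mathrm{mdim}}_{\mathrm M}}
\newcommand{\lmdimH}{\underline{\mathrm{mdim}}_{\mathrm H}}
\newcommand{\lrdim}{\underline{\mathrm{rdim}}}
\newcommand{\dd}{\mathbf d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[A fiberwise Hurewicz theorem for mean dimension]
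{Projections of fibers and a fiberwise Hurewicz theorem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon X\to Y$ be an equivariant continuous map between actions of a countably infinite amenable group. We prove that the mean dimension of $X$ is at most the mean dimension of $Y$ plus the supremum of the lower mean Hausdorff dimensions of the individual fibers. The same holds with the conditional rate distortion dimensions of ergodic measures as the last term. In particular, a map that lowers mean dimension has a single fiber of infinite entropy. This strengthens a theorem of Huo, Ouyang, Shi and Tsukamoto, in which the complexity is measured uniformly over all fibers. The main tool is a waist inequality that produces one fiber with a coordinate projection of large Lebesgue measure. It has the optimal exponent and applies to any compact domain.
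\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy of a fiber and mean dimension}

The aim of this paper is a Hurewicz theorem for mean dimension in which, as in the classical theorem, the fibers are measured one at a time. We start with a consequence for entropy, since it is the easiest to state.

Throughout, $\Gamma$ is a countably infinite group, assumed amenable except in \S\ref{sec:sofic}. A \textbf{dynamical system} is a nonempty compact metrizable space with an action of $\Gamma$ by homeomorphisms. We write $\mdim(X)$ for its mean dimension, introduced by Gromov \cite{Gromov99}. Definitions are given in \S\ref{sub:main}.

Lindenstrauss and Weiss \cite{LW} proved that systems of finite topological entropy have mean dimension zero. Shi and Tsukamoto \cite{ST} asked for a relative version. After special cases had been treated in \cite{ST,Tsukamoto2}, it was obtained in \cite[Theorem 1.3]{HOST}.

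\begin{theorem}[Huo--Ouyang--Shi--Tsukamoto, 2026]\label{thm:HOSTentropy}
Let $\Gamma=\Z$ and let $\pi\colon X\to Y$ be an equivariant continuous map. If $\mdim(X)>\mdim(Y)$, then $\sup_{y\in Y}h_{\mathrm{top}}(\pi^{-1}(y))=\infty$.
\end{theorem}

This leaves open the possibility that every fiber has finite entropy. In classical dimension theory, a map of compacta that lowers dimension has an infinite fiber, and not merely fibers of unbounded cardinality. We prove the dynamical counterpart.

\begin{theorem}\label{thm:entropy}
Let $\pi\colon X\to Y$ be an equivariant continuous map between dynamical systems with $\mdim(X)>\mdim(Y)$. Then:
\begin{enumerate}
\item some fiber $\pi^{-1}(y)$ has infinite topological entropy;
\item some ergodic invariant probability measure on $X$ has infinite conditional entropy over $Y$.
\end{enumerate}
\end{theorem}

Taking $Y$ to be a point, we see that a system has mean dimension zero as soon as each of its ergodic measures has finite entropy. No uniform bound on these entropies is needed.

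\subsection{Mean dimension and the dimension of individual fibers}\label{sub:main}

For a continuous map $f\colon X\to Y$ of compact metrizable spaces, the Hurewicz theorem \cite[Theorem VI.7]{HW} says that
\[
\dim X\le \dim Y+\sup_{y\in Y}\dim f^{-1}(y).
\]
Tsukamoto \cite{Tsukamoto1} showed that this becomes false when $\dim$ is replaced by $\mdim$ everywhere. The fibers must therefore be measured by a different notion of dimension.

Fix a left F\o lner sequence $(E_N)$ in $\Gamma$ that is tempered, meaning that $|\bigcup_{k<N}E_k^{-1}E_N|/|E_N|$ is bounded. Every F\o lner sequence has a tempered subsequence. For $\Gamma=\Z$ we take $E_N=\{0,\dots,N-1\}$. We write $[n]=\{1,\dots,n\}$.

Let $(A,\dd)$ be a nonempty compact metric space and let $\varepsilon>0$. We denote by $\#(A,\dd,\varepsilon)$ the least number of open sets of diameter $<\varepsilon$ that cover $A$. An \textbf{$\varepsilon$-embedding} is a continuous map whose fibers have diameter $<\varepsilon$. The least dimension of a finite simplicial complex receiving an $\varepsilon$-embedding of $A$ is denoted by $\widim_\varepsilon(A,\dd)$. Finally, $\dim_{\mathrm H}(A,\dd,\varepsilon)$ is the supremum of those $s\ge0$ for which $\sum_j(\diam B_j)^s\ge1$ for every countable cover of $A$ by nonempty sets $B_j$ of diameter $<\varepsilon$ (with $0^0=1$).

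Let $X$ be a dynamical system with a compatible metric $\dd$. For a finite set $E\subset\Gamma$ put $\dd_E(x,x')=\max_{\gamma\in E}\dd(\gamma x,\gamma x')$. The \textbf{mean dimension} of $X$, and the \textbf{topological entropy} and \textbf{lower mean Hausdorff dimension} \cite{LT} of a nonempty closed set $A\subset X$, are
\begin{align*}
\mdim(X)&=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\widim_\varepsilon(X,\dd_{E_N})}{|E_N|},\\
h_{\mathrm{top}}(A)&=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\log\#(A,\dd_{E_N},\varepsilon)}{|E_N|},\\
\lmdimH(A,\dd)&=\lim_{\varepsilon\to0}\liminf_{N\to\infty}\frac{\dim_{\mathrm H}(A,\dd_{E_N},\varepsilon)}{|E_N|}.
\end{align*}
The inner limit in the first line exists by the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}. Suprema over fibers are always taken over the nonempty ones.

Let $\pi\colon X\to Y$ be equivariant and continuous. Its \textbf{lower conditional metric mean dimension}, due to Liang \cite{Liang1}, is
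\[
\lmdimM(\pi,\dd)=\liminf_{r\to0}\lim_{N\to\infty}\frac{\sup_{y}\log\#(\pi^{-1}(y),\dd_{E_N},r)}{|E_N|\log(1/r)}.
\]
The best previous Hurewicz-type inequality in terms of fibers is \cite[Theorem 1.5]{HOST}.

\begin{theorem}[Huo--Ouyang--Shi--Tsukamoto, 2026]\label{thm:HOST}
If $\Gamma=\Z$, then $\mdim(X)\le\mdim(Y)+\lmdimM(\pi,\dd)$.
\end{theorem}

Here the supremum over $y$ is inside both limits, so a different fiber may be used at each scale. We will move it outside, and also replace covering numbers by Hausdorff dimension.

We need one more definition. Let $\nu$ be an invariant probability measure on $X$, and let $\xi$ be a random point with law $\nu$. For $E\subset\Gamma$ finite and $r>0$, let $R_E(\nu|\pi,r)$ be the infimum of the conditional mutual information $\mathrm I(\xi;\zeta\mid\pi(\xi))$ over all $X^E$-valued random variables $\zeta$, jointly distributed with $\xi$, such that
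\begin{equation}\label{eq:distortion}
\mathbb E\sum_{\gamma\in E}\dd(\gamma\xi,\zeta_\gamma)\le r|E|.
\end{equation}
The \textbf{lower conditional rate distortion dimension} is
\[
\lrdim(\nu|\pi,\dd)=\liminf_{r\to0}\liminf_{N\to\infty}\frac{R_{E_N}(\nu|\pi,r)}{|E_N|\log(1/r)}.
\]
When $Y$ is a point, this is the lower rate distortion dimension of \cite{KD,LT}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Gamma$ be a countably infinite amenable group, let $\pi\colon X\to Y$ be an equivariant continuous map between dynamical systems, and let $\dd$ be any compatible metric on $X$. Then
\begin{align}
\mdim(X)&\le\mdim(Y)+\sup_{y\in Y}\lmdimH(\pi^{-1}(y),\dd),\label{eq:main1}\\
\mdim(X)&\le\mdim(Y)+\sup_{\nu\ \mathrm{ergodic}}\lrdim(\nu|\pi,\dd).\label{eq:main2}
\end{align}
\end{theorem}

For $0<r\le\varepsilon<1$ we have $\dim_{\mathrm H}(A,\dd_E,\varepsilon)\le\log\#(A,\dd_E,r)/\log(1/r)$. Hence every fiber has $\lmdimH(\pi^{-1}(y),\dd)\le\lmdimM(\pi,\dd)$, and \eqref{eq:main1} implies Theorem \ref{thm:HOST}. The same inequality shows that a set of finite entropy has lower mean Hausdorff dimension zero, which gives Theorem \ref{thm:entropy}(1).

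For Theorem \ref{thm:entropy}(2), let $\mathcal P$ be a finite Borel partition into sets of diameter $\le r$. Choose a point in each cell, and let $\zeta_\gamma$ be the point chosen in the cell containing $\gamma\xi$. Then $R_E(\nu|\pi,r)\le H_\nu(\bigvee_{\gamma\in E}\gamma^{-1}\mathcal P\mid\pi)$. So $\lrdim(\nu|\pi,\dd)=0$ whenever $\nu$ has finite conditional entropy over $Y$, and \eqref{eq:main2} applies.

\begin{remark}
Let $\Gamma=\Z$ act trivially on $Y=\{0\}\cup\{1/k\mid k\ge1\}$. Given closed shift-invariant sets $X_k\subset[0,1/k]^\Z$, put
\[
X=\{(0,0)\}\cup\bigcup_{k\ge1}\{1/k\}\times X_k\subset Y\times[0,1]^\Z .
\]
Use the metric $\max\{|y-y'|,\sup_j2^{-|j|}|x_j-x_j'|\}$, and let $\pi$ be the projection to $Y$.
\begin{enumerate}
\item \emph{The improvement is strict.} Let $X_k=([0,1/k]\cap2^{-k}\Z)^\Z$. Each fiber has finite entropy, so the supremum in \eqref{eq:main1} is $0$. For $2^{-k-1}<r\le2^{-k}$, however, we have $\#(\pi^{-1}(1/k),\dd_{E_N},r)\ge(2^k/k)^N$. Thus $\lmdimM(\pi,\dd)\ge1$.
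\item \emph{The inequality is sharp, and the supremum need not be attained.} Let $X_k$ consist of the sequences in $[0,1/k]^\Z$ that vanish on some coset of $k\Z$. The fiber over $1/k$ has mean dimension and mean Hausdorff dimension $1-1/k$, and \eqref{eq:main1} reads $1\le0+1$.
\end{enumerate}
\end{remark}

For $\Gamma=\Z$ and $Y$ a point, \eqref{eq:main1} is due to Lindenstrauss and Tsukamoto \cite{LT}. They also proved \eqref{eq:main2} in that case with the supremum over all invariant measures \cite[Corollary 3.13]{LT}. Yang \cite{Yang} restricted their double variational principle to ergodic measures, for systems with the marker property and metrics of finite upper metric mean dimension. Inequality \eqref{eq:main2} needs neither assumption. Gutman, Pessil and Wang \cite[Theorem C]{GPW} proved a related absolute inequality for Meyerovitch's dynamical dimension, an invariant that we do not treat here.

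Both parts of Theorem \ref{thm:main} come from a more precise fact (Proposition \ref{prop:spread}). Some fiber carries a probability measure whose marginals, along a set of coordinates of density almost $\mdim(X)-\mdim(Y)$, are absolutely continuous with exponentially bounded densities.

\subsection{A waist inequality for coordinate projections}

Gromov's waist inequality \cite{Gromov03} finds a large fiber in every continuous map from a sphere to a Euclidean space of lower dimension. Theorem \ref{thm:HOST} rests on a waist inequality for simplicial complexes, which bounds covering numbers of fibers at a prescribed scale. We need a statement that controls all scales at once.

Let $P$ be a nonempty compact metrizable space and let $\Phi\colon P\to\R^n$ be continuous. Following \cite{Gromov83,HOST}, the \textbf{$d$-radius} $\mathcal R_d^\infty(\Phi)$ is the infimum of $\sup_{x}\|\Phi(x)-\Psi(x)\|_\infty$ over the maps $\Psi\colon P\to\R^n$ that factor continuously through a finite simplicial complex of dimension at most $d$. For $J\subset[n]$ we write $\Phi_J=(\Phi_i)_{i\in J}$, and $\vol$ denotes Lebesgue measure on $\R^J$.

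\begin{theorem}[Waist inequality for projections]\label{thm:waist}
Let $0\le q\le d<n$ be integers and put $m=d+1-q$. Let $P$ be a nonempty compact metrizable space, and let $Q$ be a finite simplicial complex with $\dim Q\le q$. For any continuous maps $f\colon P\to Q$ and $\Phi\colon P\to\R^n$, there are $y\in Q$ and $J\subset[n]$ with $|J|=m$ such that
\[
\vol\bigl(\Phi_J(f^{-1}(y))\bigr)\ge e^{-17n}\,\mathcal R_d^\infty(\Phi)^m .
\]
\end{theorem}

The projection $[0,1]^{d+1}\to[0,1]^q$ shows that $m$ cannot be increased. When $Q$ is a point, the theorem follows from the random-center argument of Lindenstrauss and Weiss \cite[Theorem 4.2]{LW}; Barak \cite{Barak} formulates that argument in terms of projection volumes.

\begin{remark}
The point $y$ in Theorem \ref{thm:waist} satisfies
\[
\#\bigl(\Phi(f^{-1}(y)),\|\cdot\|_\infty,r\bigr)\ge e^{-17n}\bigl(\mathcal R_d^\infty(\Phi)/r\bigr)^{d+1-q}\qquad\text{for all }r>0 .
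\]
In comparison, \cite[Theorem 1.6]{HOST} assumes $\dim P\le2d-1$ and $q\le d-3$, gives exponents below $d-q-2$, and lets $y$ depend on $r$. Its variant \cite[Theorem 3.3]{HOST} drops only the first of these restrictions. On the other hand, \cite[Theorem 1.6]{HOST} is stated for the normalized Euclidean norm and has constants independent of $n$, so it is not a consequence of Theorem \ref{thm:waist}. The factor $e^{-17n}$ is harmless in dynamics, where $n$ is proportional to the length of the orbit segment.
\end{remark}

Two ideas in the proof come from \cite{HOST}. One is to translate a cubical grid by a vector depending on the point of $Q$. The other is to obtain continuous choices from Morse theory on spheres. The new ingredient is the function to which Morse theory is applied. Its variable is a product measure on the set of translations, and it replaces the Riesz potential of \cite{HOST}, which is tied to a single scale.

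\subsection{Organization of the paper}

In \S\ref{sec:main} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:waist}. In \S\ref{sec:waist} we reduce Theorem \ref{thm:waist} to two propositions, the harder of which is proved in \S\ref{sec:morse}. In \S\ref{sec:sofic} we extend Theorem \ref{thm:HOST} to sofic groups.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{From width to absolutely continuous measures}

For a finite set $E$, let $\dd_\infty$ denote the maximum metric on $X^E$. The observables in the next proposition are chosen as in \cite[\S2.1]{HOST}.

\begin{proposition}\label{prop:volume}
Let $(X,\dd)$ be a compact metric space, $0<\tau<1$ and $0\le\beta<\alpha<\infty$. There are $1$-Lipschitz functions $F_1,\dots,F_\ell\colon X\to[0,1]$ and a constant $B>0$ with the following property. Let $E$ be a nonempty finite set, let $P\subset X^E$ be closed with $\widim_\tau(P,\dd_\infty)>\alpha|E|$, and let $f\colon P\to Q$ be a continuous map to a finite simplicial complex with $\dim Q\le\beta|E|$. Then there are a fiber $Z$ of $f$ and a set $J\subset E\times[\ell]$ such that
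\[
|J|>(\alpha-\beta)|E|,\qquad
\vol\bigl\{(F_i(x_\gamma))_{(\gamma,i)\in J}\bigm| x\in Z\bigr\}\ge e^{-B|E|}.
\]
\end{proposition}

\begin{proof}
Choose $\ell>\alpha$ and points $o_1,\dots,o_\ell$ whose open $\tau/4$-balls cover $X$. Put $F_i=\min\{\dd(\cdot,o_i),1\}$. If $|F_i(x)-F_i(x')|<\tau/2$ for all $i$, then $\dd(x,x')<\tau$, as one sees by taking $i$ with $\dd(x,o_i)<\tau/4$.

Set $n=\ell|E|$, $d=\lfloor\alpha|E|\rfloor$ and $q=\lfloor\beta|E|\rfloor$. Define $\Phi\colon P\to[0,1]^{E\times[\ell]}$ by $\Phi(x)=(F_i(x_\gamma))$. Suppose that $\Phi$ were uniformly within less than $\tau/4$ of a composition $P\to L\to\R^n$, where $L$ is a finite complex with $\dim L\le d$. Then $P\to L$ would be a $\tau$-embedding, contrary to the hypothesis. Hence $\mathcal R_d^\infty(\Phi)\ge\tau/4$. Now apply Theorem \ref{thm:waist}. Since $(\alpha-\beta)|E|<d+1-q\le n$, we may take $B=\ell(17+\log(4/\tau))$.
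\end{proof}

A lower bound for the volume of a set does not control the marginals of its uniform measure on small sets of coordinates. The next lemma repairs this by discarding a few coordinates. It is a continuous form of the density-restoring argument from communication complexity; see \cite{GLMWZ}.

\begin{lemma}\label{lem:restore}
Let $J$ be a finite set, let $A\subset[0,1]^J$ be compact with $\vol(A)\ge e^{-L}$, and let $C>1$. There are $I\subset J$ with $|J\setminus I|\le L/\log C$ and a probability measure on $A$ whose marginal on $\R^{J'}$ is at most $C^{|J'|}\vol$ for every nonempty $J'\subset I$.
\end{lemma}

\begin{proof}
Let $\lambda$ be normalized Lebesgue measure on $A$. Call $S\subset J$ \emph{heavy} if some Borel set $W\subset[0,1]^S$ of positive volume satisfies $\lambda\{u_S\in W\}\ge C^{|S|}\vol(W)$. The empty set is heavy, with the convention that $[0,1]^\emptyset$ has volume one. Take a maximal heavy set $S$ and a corresponding $W$. Since $\lambda\{u_S\in W\}\le e^L\vol(W)$, we have $|S|\le L/\log C$.

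Put $I=J\setminus S$. For nonempty $J'\subset I$ and Borel $D\subset[0,1]^{J'}$, maximality (or absolute continuity, if $\vol(D)=0$) gives
\[
\lambda\{u_S\in W,\ u_{J'}\in D\}\le C^{|S|+|J'|}\vol(W)\vol(D)\le C^{|J'|}\vol(D)\,\lambda\{u_S\in W\}.
\]
So $\lambda$ conditioned on $\{u_S\in W\}$ has the required property.
\end{proof}

\subsection{Spread measures on fibers}

For the rest of \S\ref{sec:main} we assume $\mdim(Y)<\mdim(X)$, since otherwise there is nothing to prove. Fix $0<a<\mdim(X)-\mdim(Y)$. It suffices to show that both suprema in Theorem \ref{thm:main} are at least $a$.

Choose $\beta>\mdim(Y)$ and $\alpha<\mdim(X)$ with $\alpha-\beta>a$. Choose $0<\tau<1$ such that $\widim_\tau(X,\dd_{E_N})>\alpha|E_N|$ for all large $N$. Take $F_1,\dots,F_\ell$ and $B$ from Proposition \ref{prop:volume}, and fix $C>1$ with
\begin{equation}\label{eq:C}
\alpha-\beta-B/\log C>a .
\end{equation}
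For a finite set $J\subset\Gamma\times[\ell]$ define
\[
\varphi_J\colon X\to[0,1]^J,\qquad \varphi_J(x)=(F_i(\gamma x))_{(\gamma,i)\in J}.
\]
We say that $\mu\in\mathrm{Prob}(X)$ is \textbf{spread on} $I\subset\Gamma\times[\ell]$ if
\[
(\varphi_J)_*\mu\le C^{|J|}\vol\qquad\text{for every nonempty finite }J\subset I .
\]

Let $\Omega'$ be the set of triples $\omega=(y,I,\mu)\in Y\times2^{\Gamma\times[\ell]}\times\mathrm{Prob}(X)$ such that $\mu$ is spread on $I$. The inequalities above can be tested against nonnegative continuous functions, and each condition $J\subset I$ is clopen. Hence $\Omega'$ is compact and metrizable. Write $I\gamma=\{(\delta\gamma,i)\mid(\delta,i)\in I\}$. Since $\varphi_J(\gamma x)=\varphi_{J\gamma}(x)$, the group acts continuously on $\Omega'$ by
\[
\gamma(y,I,\mu)=(\gamma y,\,I\gamma^{-1},\,\gamma_*\mu).
\]
Let $\Omega\subset\Omega'$ be the closed invariant set on which $\mu(\pi^{-1}(y))=1$. The continuous function $\kappa(\omega)=|\{i\mid(1_\Gamma,i)\in I\}|$ satisfies
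\begin{equation}\label{eq:kappa}
\sum_{\gamma\in E}\kappa(\gamma\omega)=|I\cap(E\times[\ell])| .
\end{equation}

\begin{proposition}\label{prop:spread}
There is an ergodic invariant probability measure $\PP$ on $\Omega$ with $\int\kappa\,d\PP>a$.
\end{proposition}

\begin{proof}
\step{Step 1: Measures near a fiber.}
Fix a compatible metric $\dd'$ on $Y$, and let $k\ge1$. Choose $N_k\ge k$ so large that, for $E=E_{N_k}$, we have $\widim_\tau(X,\dd_E)>\alpha|E|$ and there is a $(1/k)$-embedding $h\colon(Y,\dd'_E)\to Q$ with $\dim Q\le\beta|E|$. Identify $(X,\dd_E)$ with the set of orbit segments $(\gamma x)_{\gamma\in E}$ in $X^E$, and apply Proposition \ref{prop:volume} to $h\circ\pi$. We obtain a compact set $Z_k\subset X$ and $J_k\subset E\times[\ell]$ such that
\[
\diam(\pi(Z_k),\dd'_E)<1/k,\qquad |J_k|>(\alpha-\beta)|E|,\qquad\vol(\varphi_{J_k}(Z_k))\ge e^{-B|E|}.
\]
Apply Lemma \ref{lem:restore} to $\varphi_{J_k}(Z_k)$, and lift the resulting measure to $Z_k$. This gives $\mu_k\in\mathrm{Prob}(Z_k)$ that is spread on a set $I_k\subset J_k$ with
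\begin{equation}\label{eq:Ik}
|I_k|\ge(\alpha-\beta-B/\log C)|E_{N_k}| .
\end{equation}
Pick $y_k\in\pi(Z_k)$ and put $\omega_k=(y_k,I_k,\mu_k)\in\Omega'$.

\step{Step 2: Averaging.}
Let $\PP_0$ be a weak$^*$ limit point of the measures $|E_{N_k}|^{-1}\sum_{\gamma\in E_{N_k}}\delta_{\gamma\omega_k}$. It is invariant by the F\o lner property. By \eqref{eq:C}, \eqref{eq:kappa} and \eqref{eq:Ik}, we have $\int\kappa\,d\PP_0>a$. The function
\[
(y,I,\mu)\longmapsto\int\dd'(\pi(x),y)\,d\mu(x)
\]
is continuous and nonnegative on $\Omega'$, and its zero set is $\Omega$. It is less than $1/k$ at $\gamma\omega_k$ for every $\gamma\in E_{N_k}$. Therefore $\PP_0(\Omega)=1$, and a suitable ergodic component of $\PP_0$ serves as $\PP$.
\end{proof}

\subsection{Mean Hausdorff dimension}

\begin{proof}[Proof of \eqref{eq:main1}]
Take $a<a'<\int\kappa\,d\PP$. By Lindenstrauss's pointwise ergodic theorem \cite{Lindenstrauss}, averages of an integrable function along a tempered F\o lner sequence converge almost everywhere to its integral in any ergodic system. In view of \eqref{eq:kappa}, there is $(y,I,\mu)\in\Omega$ such that $J_N=I\cap(E_N\times[\ell])$ has at least $a'|E_N|$ elements for all large $N$.

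Choose $0<\varepsilon_0<1/C$ such that $(Cr)^{a'}\le r^a$ for $0\le r\le\varepsilon_0$. If $A\subset X$ has $\dd_{E_N}$-diameter $r\le\varepsilon_0$, then $\varphi_{J_N}(\overline A)$ lies in a cube of side $r$. Hence, for large $N$,
\[
\mu(\overline A)\le(Cr)^{|J_N|}\le r^{a|E_N|}.
\]
Since $\mu(\pi^{-1}(y))=1$, every countable cover of $\pi^{-1}(y)$ by such sets $A_j$ satisfies $\sum_j(\diam A_j)^{a|E_N|}\ge1$. Thus $\lmdimH(\pi^{-1}(y),\dd)\ge a$.
\end{proof}

\subsection{Ergodic measures}

\begin{proof}[Proof of \eqref{eq:main2}]
Write $\omega=(y_\omega,I_\omega,\mu_\omega)$. The measure $\lambda=\int\delta_\omega\otimes\mu_\omega\,d\PP(\omega)$ on $\Omega\times X$ is invariant under the diagonal action, but it need not be ergodic.

\step{Step 1: Ergodic components remain spread.}
Let $J\subset\Gamma\times[\ell]$ be nonempty and finite, let $D\subset\R^J$ be a half-open dyadic cube, and let $W\subset\{\omega\mid J\subset I_\omega\}$ be a Borel set. Put
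\[
b=C^{|J|}\vol(D),\qquad\psi(\omega,x)=1_W(\omega)\,1_D(\varphi_J(x)).
\]
If $\gamma\omega\in W$, then $J\gamma\subset I_\omega$. So, whenever $J\gamma_1,\dots,J\gamma_k$ are pairwise disjoint, the spread property gives
\[
\int\prod_{j=1}^k\psi\circ\gamma_j\,d\lambda\le b^k\int\prod_{j=1}^k1_W\circ\gamma_j\,d\PP .
\]
The proportion of tuples in $E_N^k$ for which disjointness fails is at most $k^2|J|^2/|E_N|$, which tends to zero. Average over $E_N^k$ and apply the mean ergodic theorem on both sides. As $\PP$ is ergodic, we get
\[
\int\overline\psi^{\,k}\,d\lambda\le(b\,\PP(W))^k,
\]
where $\overline\psi$ is the conditional expectation of $\psi$ on the invariant $\sigma$-algebra. This holds for all $k$, so $\overline\psi\le b\,\PP(W)$ almost everywhere. In other words, almost every ergodic component $\lambda'$ of $\lambda$ satisfies $\int\psi\,d\lambda'\le b\,\PP(W)$.

Let $J$ and $D$ vary, and let $W$ run through a countable algebra generating the Borel subsets of $\{J\subset I_\omega\}$. Choose an ergodic component $\lambda'$ that satisfies all these countably many inequalities, projects to $\PP$, and is carried by $\{\pi(x)=y_\omega\}$. Disintegrate it as $\lambda'=\int\delta_\omega\otimes\mu'_\omega\,d\PP(\omega)$. Then $\mu'_\omega$ is spread on $I_\omega$ for almost every $\omega$, because a bound on dyadic cubes extends to all Borel sets. Let $\nu$ be the projection of $\lambda'$ to $X$. It is ergodic.

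\step{Step 2: The information estimate.}
Let $(\omega,\xi)$ have law $\lambda'$, and let $\zeta$ satisfy \eqref{eq:distortion}. Only the joint law of $(\xi,\zeta)$ matters, so we may assume that $\zeta$ and $\omega$ are conditionally independent given $\xi$. Since $\pi(\xi)$ is a function of $\omega$, the chain rule gives
\[
\mathrm I(\xi;\zeta\mid\pi(\xi))=\mathrm I((\omega,\xi);\zeta\mid\pi(\xi))\ge\mathrm I(\xi;\zeta\mid\omega).
\]
Put $J_\omega=I_\omega\cap(E\times[\ell])$ and
\[
T_\omega(x,z)=-\frac1r\sum_{(\gamma,i)\in J_\omega}|F_i(\gamma x)-F_i(z_\gamma)|\qquad(x\in X,\ z\in X^E).
\]
As $\mu'_\omega$ is spread on $I_\omega$, we have $\int e^{T_\omega(x,z)}d\mu'_\omega(x)\le(2Cr)^{|J_\omega|}$ for every $z$. We use the Donsker--Varadhan inequality $D(m_1\|m_2)\ge\int T\,dm_1-\log\int e^T dm_2$. Here $m_1$ is the conditional law of $(\xi,\zeta)$ given $\omega$, and $m_2$ is the product of its marginals. Integrating over $\omega$ yields
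\[
\mathrm I(\xi;\zeta\mid\omega)\ge\mathbb E\,T_\omega(\xi,\zeta)+\mathbb E|J_\omega|\,\log\frac1{2Cr}.
\]
The first term is at least $-\ell|E|$ by \eqref{eq:distortion}, and $\mathbb E|J_\omega|=|E|\int\kappa\,d\PP$ by \eqref{eq:kappa}. Hence
\[
\frac{R_E(\nu|\pi,r)}{|E|}\ge a\log\frac1{2Cr}-\ell
\]
for every nonempty finite $E\subset\Gamma$ and every $r<1/(2C)$. In particular $\lrdim(\nu|\pi,\dd)\ge a$.
\end{proof}

\section{Two propositions and the proof of Theorem \ref{thm:waist}}\label{sec:waist}

\subsection{The two propositions}

Let $\Delta_K$ be the simplex of probability vectors on $[K]$. By Markov's inequality, a nonnegative function of mean at most one is small at most points. The first proposition is a version of this fact with parameters. It is essential that the bound does not depend on $K$.

\begin{proposition}[Markov's inequality with parameters]\label{prop:markov}
Let $n\ge1$ and $K>2n$ be integers, and let $Q$ be a finite simplicial complex with $\dim Q\le n$. Let $g\colon Q\times[K]^n\to[0,\infty)$ be continuous, with
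\[
K^{-n}\sum_{z\in[K]^n}g(y,z)\le1\qquad(y\in Q).
\]
Then there are continuous maps $p_1,\dots,p_n\colon Q\to\Delta_K$ such that $g(y,z)\le e^{15n}$ whenever
\begin{equation}\label{eq:popular}
p_{i,z_i}(y)\ge\tfrac12\max_{t\in[K]}p_{i,t}(y)\qquad\text{for all }i\in[n].
\end{equation}
\end{proposition}

We prove it in \S\ref{sec:morse}. The second proposition is the polyhedral case of a theorem of Ostrand \cite{Ostrand}. It lets us round $p_i(y)$ to an element of $[K]$ in all but $\dim Q$ coordinates.

\begin{proposition}\label{prop:ostrand}
Let $Q$ be a finite simplicial complex with $\dim Q\le q$, equipped with a compatible metric. Let $n\ge1$ and $\varepsilon>0$. There are sets $Q_1,\dots,Q_n\subset Q$, each a finite disjoint union of closed sets of diameter $<\varepsilon$, such that every point of $Q$ lies in all but at most $q$ of them.
\end{proposition}

\begin{proof}
Subdivide $Q$ so that the open stars of vertices have diameter $<\varepsilon$. For a vertex $w$, let $\lambda_w(y)$ be the barycentric coordinate of $y$ at $w$ divided by the largest barycentric coordinate of $y$. Take disjoint nonempty open intervals $T_1,\dots,T_n$ with closures in $(0,1)$, and put
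\[
Q_i=\{y\mid\lambda_w(y)\notin T_i\text{ for every vertex }w\}.
\]
At most $q$ of the numbers $\lambda_w(y)$ lie in $(0,1)$, so $y$ misses at most $q$ of the closed sets $Q_i$. On $Q_i$, the nonempty set $\{w\mid\lambda_w(y)\ge\sup T_i\}$ is a locally constant function of $y$. Its level sets are closed, and each lies in an open star.
\end{proof}

\subsection{Proof of Theorem \ref{thm:waist}}

We may assume that $\mathcal R_d^\infty(\Phi)>0$ and, after rescaling $\Phi$, that $\mathcal R_d^\infty(\Phi)=2$. Put $\theta=e^{-16n}$. Since $\theta\ge e^{-17n}2^m$, it suffices to derive a contradiction from the assumption
\begin{equation}\label{eq:small}
\vol\bigl(\Phi_J(f^{-1}(y))\bigr)<\theta\qquad\text{for all }y\in Q\text{ and all }J\subset[n]\text{ with }|J|=m .
\end{equation}

\step{Step 1: Encoding the projections.}
Fix $J$ with $|J|=m$. By \eqref{eq:small}, the image of $\Phi_J(f^{-1}(y))$ in the torus $(\R/\Z)^J$ is a compact set of measure less than $\theta$. Choose a continuous function from the torus to $[0,1]$ that equals $1$ near this set and has integral less than $\theta$. By compactness of $P$, the same function works for all points of $Q$ near $y$. A finite partition of unity on $Q$ now gives a continuous function $\chi_J\colon Q\times(\R/\Z)^J\to[0,1]$ with
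\begin{equation}\label{eq:chi}
\chi_J(f(x),\Phi_J(x))=1\quad(x\in P),\qquad\max_{y\in Q}\int\chi_J(y,u)\,du<\theta .
\end{equation}
The Riemann sums of $\chi_J(y,\cdot)$ converge uniformly in $y$. So for a sufficiently large $K>2n$, the function
\[
g(y,z)=\frac1{2^n\theta}\sum_{|J|=m}\chi_J(y,z_J/K)\qquad(y\in Q,\ z\in[K]^n)
\]
has mean at most one in $z$ for every $y$. Let $p_1,\dots,p_n$ be given by Proposition \ref{prop:markov}.

\step{Step 2: Choosing the translation.}
Apply Proposition \ref{prop:ostrand} with $\varepsilon$ so small that every $p_{i,t}$ varies by at most $1/(4K)$ on sets of diameter $<\varepsilon$. For each nonempty piece of $Q_i$, choose a label $t\in[K]$ that maximizes $p_{i,t}$ at one point of the piece. Since $\max_{t'}p_{i,t'}\ge1/K$, we have $p_{i,t}\ge\frac12\max_{t'}p_{i,t'}$ on the whole piece. Set $v_i=t/K$ on the piece, and extend $v_i$ to a continuous function $Q\to[0,1]$. Let $v=(v_1,\dots,v_n)$.

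For $y\in Q$, define $z(y)\in[K]^n$ as follows. If $y\in Q_i$, then $z_i(y)$ is the label of its piece. Otherwise $z_i(y)$ is any maximizer of $t\mapsto p_{i,t}(y)$. Then \eqref{eq:popular} holds, and so
\begin{equation}\label{eq:v}
g(y,z(y))\le e^{15n},\qquad v_i(y)=z_i(y)/K\ \text{ for all but at most $q$ indices $i$}.
\end{equation}

We claim that, for each $x\in P$, the vector $u(x)=\Phi(x)-v(f(x))$ has at most $d$ integer coordinates. Suppose that it has $d+1$, and put $y=f(x)$. By \eqref{eq:v}, there is a set $J$ of $d+1-q=m$ indices with $\Phi_J(x)\equiv z_J(y)/K$ modulo $\Z^J$. Then \eqref{eq:chi} gives $g(y,z(y))\ge2^{-n}e^{16n}>e^{15n}$, contradicting \eqref{eq:v}.

\step{Step 3: Retracting to the $d$-skeleton.}
We use the retraction of \cite[Lemma 5.4]{HOST}. Let $u\in\R^n$ have at most $d$ integer coordinates. Let $\delta(u)\in(0,\frac12]$ be the $(d+1)$-st smallest of the numbers $\mathrm{dist}(u_i,\Z)$. With $k_i$ an integer nearest to $u_i$, put
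\[
\mathfrak r_i(u)=k_i+\max\Bigl\{-\frac12,\ \min\Bigl\{\frac{u_i-k_i}{2\delta(u)},\ \frac12\Bigr\}\Bigr\}.
\]
If $u_i\in\frac12+\Z$, both choices of $k_i$ give $\mathfrak r_i(u)=u_i$. Thus $\mathfrak r$ is well defined and continuous. It satisfies $\|\mathfrak r(u)-u\|_\infty\le\frac12$, and at least $n-d$ coordinates of $\mathfrak r(u)$ lie in $\frac12+\Z$.

Consequently $\Psi(x)=\mathfrak r(u(x))+(\frac12,\dots,\frac12)$ maps $P$ continuously into a bounded part of the $d$-skeleton of the unit cubical grid. Since $v$ takes values in $[0,1]^n$, we have $\|\Psi(x)-\Phi(x)\|_\infty\le1$. This contradicts $\mathcal R_d^\infty(\Phi)=2$. \qed

\section{Proof of Proposition \ref{prop:markov}}\label{sec:morse}

We first explain the idea. We look for a product measure $p_1(y)\otimes\dots\otimes p_n(y)$ that gives $g(y,\cdot)$ a small expectation and has small entropy. Small entropy means that every $z$ satisfying \eqref{eq:popular} has mass at least $e^{-O(n)}$, so Markov's inequality bounds $g(y,z)$. We combine the two requirements into one function and show that its high critical points have Morse index greater than $n$. Such critical points cannot obstruct a family with $n$ parameters.

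\subsection{Morse theory on a product of spheres}

In this subsection we fix $K>2n$ and a function $g\colon[K]^n\to[0,\infty)$ of mean at most one. For $p=(p_{i,t})\in\Delta_K^n$ and $A\subset[n]$, define
\[
G_A(p)=K^{-(n-|A|)}\sum_{z\in[K]^n}g(z)\prod_{i\in A}p_{i,z_i}.
\]
This is the expectation of $g$ when the coordinates are independent, with law $p_i$ for $i\in A$ and uniform law for $i\notin A$. In particular $G_\emptyset\le1$. We use the weights $w_k=4^{1-k}/\bigl(k\binom nk\bigr)$ for $1\le k\le n$. They satisfy
\begin{equation}\label{eq:weights}
w_1=\frac1n,\qquad(n-k)w_{k+1}=\frac{k\,w_k}4\quad(1\le k<n),\qquad w_n=\frac{4^{1-n}}n .
\end{equation}
Set
\[
U(p)=\sum_{A\ne\emptyset}w_{|A|}G_A(p),\qquad\sigma_i=\sum_{t=1}^Kp_{i,t}^2,\qquad\Theta(p)=U(p)+\frac1n\sum_{i=1}^n\log\frac1{\sigma_i}.
\]
Both summands of $\Theta$ are nonnegative on $\Delta_K^n$, and these formulas define $\Theta$ smoothly near $\Delta_K^n$ in $\R^{nK}$.

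Let $M=(S^{K-1})^n$ be the product of $n$ unit spheres in $\R^K$. We regard $\Theta$ as a smooth function of $s\in M$ by substituting $p_{i,t}=s_{i,t}^2$. The \textbf{index} of a possibly degenerate critical point is the number of negative eigenvalues of its Hessian. Put $c_0=8+\log15$, and note that $c_0<11$.

\begin{lemma}\label{lem:index}
Every critical point of $\Theta$ on $M$ of index at most $n$ satisfies $\Theta\le c_0$.
\end{lemma}

\begin{proof}
Let $s$ be such a point. All quantities below are evaluated at $p=(s_{i,t}^2)$.

\step{Step 1: First and second derivatives.}
Let $u_{i,t}=\partial U/\partial p_{i,t}\ge0$, and define
\[
a_i=\sum_tp_{i,t}u_{i,t}=\sum_{A\ni i}w_{|A|}G_A,\qquad
b_i=\frac1K\sum_tu_{i,t}=\sum_{A\ni i}w_{|A|}G_{A\setminus\{i\}}.
\]
Put $a=\sum_ia_i=\sum_{A\neq\emptyset}|A|w_{|A|}G_A$, so that $U\le a$. By \eqref{eq:weights},
\begin{equation}\label{eq:b}
\sum_ib_i=\sum_{A\subsetneq[n]}(n-|A|)\,w_{|A|+1}G_A\le G_\emptyset+\frac a4\le1+\frac a4 .
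\end{equation}

Let $S=\{(i,t)\mid p_{i,t}>0\}$. We have $\partial\Theta/\partial p_{i,t}=u_{i,t}-2p_{i,t}/(n\sigma_i)$. Since $s$ is critical, there are Lagrange multipliers $\lambda_i$ with
\begin{equation}\label{eq:critical}
u_{i,t}-\frac{2p_{i,t}}{n\sigma_i}=\lambda_i\qquad((i,t)\in S).
\end{equation}
Multiplying by $p_{i,t}$ and summing over $t$ gives $\lambda_i=a_i-2/n$. For a tangent vector $\eta\in T_sM$, put $\xi_{i,t}=2s_{i,t}\eta_{i,t}$. Differentiating twice along a curve in $M$ and using \eqref{eq:critical}, we find
\begin{equation}\label{eq:hess}
\operatorname{Hess}_s\Theta(\eta)=D^2\Theta(\xi,\xi)+2\sum_{(i,t)\notin S}(u_{i,t}-\lambda_i)\,\eta_{i,t}^2 ,
\end{equation}
where $D^2$ is the second derivative in the variables $p$.

\step{Step 2: Directions outside the support bound $U$.}
Suppose that $\lambda_i>2b_i$ for some $i$. At least $K/2$ values of $t$ satisfy $u_{i,t}\le2b_i<\lambda_i$. For these $t$ we have $(i,t)\notin S$ by \eqref{eq:critical}. The corresponding coordinate vectors are tangent to $M$. On their span $\xi=0$, so \eqref{eq:hess} is negative definite there. The index is then at least $K/2>n$, a contradiction.

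Hence $a_i-2/n\le2b_i$ for all $i$. Summing over $i$ and using \eqref{eq:b}, we get $a-2\le2+a/2$. Therefore
\begin{equation}\label{eq:U}
U\le a\le8 .
\end{equation}

\step{Step 3: Directions inside the support bound the entropy.}
On $\R^S$ consider the quadratic form
\[
\mathcal B(\xi)=D^2U(\xi,\xi)-\frac2n\sum_{i}\frac{|\xi_i|^2}{\sigma_i}.
\]
The polynomial $U$ is a nonnegative combination of monomials $\mathfrak m=\prod_{i\in A}p_{i,z_i}$. A monomial involving a variable outside $S$ vanishes identically on $\R^S$. Every other one satisfies
\[
D^2\mathfrak m(\xi,\xi)=\mathfrak m\Bigl[\Bigl(\sum_{i\in A}\frac{\xi_{i,z_i}}{p_{i,z_i}}\Bigr)^2-\sum_{i\in A}\frac{\xi_{i,z_i}^2}{p_{i,z_i}^2}\Bigr]\ge-\mathfrak m\sum_{i\in A}\frac{\xi_{i,z_i}^2}{p_{i,z_i}^2}.
\]
Summing gives $D^2U(\xi,\xi)\ge-\sum_{(i,t)\in S}u_{i,t}\xi_{i,t}^2/p_{i,t}$. Thus $\mathcal B\ge-H$, where $H$ is the positive definite diagonal form with entries
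\[
H_{i,t}=\frac{u_{i,t}}{p_{i,t}}+\frac2{n\sigma_i}.
\]
All eigenvalues of $H^{-1/2}\mathcal BH^{-1/2}$ are at least $-1$, so the number of negative ones is at least minus the trace. Since $U$ is affine in each variable, the diagonal entries of $\mathcal B$ are $-2/(n\sigma_i)$. Consequently
\begin{align*}
\operatorname{index}\mathcal B
&\ge\sum_{(i,t)\in S}\frac{p_{i,t}^2}{p_{i,t}^2+\frac n2\sigma_i\,p_{i,t}u_{i,t}}
\ge\sum_{i=1}^n\frac1{\sigma_i(1+na_i/2)}\\
&\ge\frac n{1+a/2}\Bigl(\prod_i\sigma_i\Bigr)^{-1/n}
\ge\frac n5\Bigl(\prod_i\sigma_i\Bigr)^{-1/n}.
\end{align*}
The second inequality is the Cauchy--Schwarz inequality in $t$, together with $\sum_tp_{i,t}=1$. The third uses the arithmetic--geometric mean inequality twice, and the last is \eqref{eq:U}.

Now restrict to the subspace of $\R^S$, of codimension at most $2n$, defined by
\[
\sum_t\xi_{i,t}=0,\qquad\sum_tp_{i,t}\xi_{i,t}=0\qquad(i\in[n]).
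\]
The first condition says that $\xi$ comes from a tangent vector $\eta$ supported on $S$. We have
\[
D^2\Theta(\xi,\xi)=\mathcal B(\xi)+\frac4n\sum_i\frac{\langle p_i,\xi_i\rangle^2}{\sigma_i^2},
\]
so the second condition and \eqref{eq:hess} give $\operatorname{Hess}_s\Theta(\eta)=\mathcal B(\xi)$. Hence $\operatorname{index}\mathcal B-2n\le n$, which yields $(\prod_i\sigma_i)^{-1/n}\le15$. Together with \eqref{eq:U}, this proves $\Theta\le8+\log15$.
\end{proof}

The passage from indices to a continuous selection, in the next lemma and in Step 1 of \S\ref{sub:selection}, follows \cite[\S4]{HOST}.

\begin{lemma}\label{lem:connected}
Let $c>c_0$. The set $\{s\in M\mid\Theta(s)<c\}$ is nonempty. For $1\le j\le n$, every continuous map from $S^{j-1}$ to this set extends to a continuous map from the ball $D^j$ to it.
\end{lemma}

\begin{proof}
A minimum point of $\Theta$ has index zero, so the set is nonempty by Lemma \ref{lem:index}. Let $h\colon S^{j-1}\to\{\Theta<c\}$ be continuous, and choose numbers with
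\[
\max\{c_0,\max\Theta\circ h\}<c_1<c_2<c .
\]
At each point of the compact set $\{\Theta\ge c_1\}$, either the gradient of $\Theta$ is nonzero, or its Riemannian Hessian has at least $n+1$ negative eigenvalues. This property of the set persists under $C^2$-small perturbations of the function. Choose such a perturbation $\widetilde\Theta$ that is a Morse function \cite[Corollary 6.8]{Milnor}, has $c_2$ as a regular value, and satisfies $|\widetilde\Theta-\Theta|<\min\{c_2-c_1,c-c_2\}$.

The set $M_0=\{\widetilde\Theta\le c_2\}$ contains the image of $h$ and lies in $\{\Theta<c\}$. Every critical point of $\widetilde\Theta$ outside $M_0$ has $\Theta>c_1$, and so has index at least $n+1$. By \cite[\S3]{Milnor}, $M$ is obtained from $M_0$, up to homotopy, by attaching cells of dimension at least $n+1$. Thus the pair $(M,M_0)$ is $n$-connected. The manifold $M$ is $(K-2)$-connected and $K-2\ge n-1$, so $h$ extends over $D^j$ in $M$. This extension can be deformed into $M_0$ relative to its boundary.
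\end{proof}

\subsection{The continuous selection}\label{sub:selection}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
Let $U_y$ and $\Theta_y$ be the functions associated with $g(y,\cdot)$.

\step{Step 1: Induction over skeleta.}
Choose $\varepsilon>0$ with $c_0+(2n+1)\varepsilon<11$. Subdivide $Q$ so that $|\Theta_y-\Theta_{y'}|<\varepsilon$ on $M$ whenever $y$ and $y'$ lie in a common simplex. We construct a continuous map $s\colon Q\to M$ such that
\[
\Theta_y(s(y))<c_0+(2j+1)\varepsilon\qquad\text{for $y$ in the $j$-skeleton.}
\]
On the vertices this is possible by Lemma \ref{lem:connected}. Suppose that $s$ is defined on the $(j-1)$-skeleton, and let $y_0$ be a point of a $j$-simplex. Then $s$ maps the boundary of the simplex into $\{\Theta_{y_0}<c_0+2j\varepsilon\}$. As $j\le n$, Lemma \ref{lem:connected} extends $s$ over the simplex with values in this set. The extension satisfies the required bound.

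\step{Step 2: Conclusion.}
Put $p_{i,t}(y)=s_{i,t}(y)^2$. Since $\Theta_y(s(y))<11$, we have $U_y<11$ and $\prod_i\sigma_i>e^{-11n}$ at $p(y)$. Let $z$ satisfy \eqref{eq:popular}. Then $p_{i,z_i}\ge\sigma_i/2$, because $\sigma_i\le\max_tp_{i,t}$. Keeping only the term $A=[n]$ in $U_y$, we obtain
\[
11>w_n\,g(y,z)\prod_ip_{i,z_i}\ge\frac{4^{1-n}}n\,2^{-n}e^{-11n}\,g(y,z).
\]
Finally $11n/4\le3^n$, so $g(y,z)\le(24e^{11})^n<e^{15n}$.
\end{proof}

\section{Actions of sofic groups}\label{sec:sofic}

Let $\Gamma$ be a sofic group with a sofic approximation $\Sigma=(\sigma_k\colon\Gamma\to\mathrm{Sym}(D_k))_{k\ge1}$, where $D_k\to\infty$. For a finite set $E\subset\Gamma$ and $\delta>0$, let $\Map_k(X,E,\delta)$ be the set of $x\in X^{D_k}$ such that
\[
\frac1{D_k}\sum_{j=1}^{D_k}\dd(\gamma x_j,x_{\sigma_k(\gamma)j})^2\le\delta^2\qquad(\gamma\in E).
\]
In terms of widths, Li's \textbf{sofic mean dimension} \cite{Li} is
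\[
\mdim_\Sigma(X)=\sup_{\varepsilon>0}\inf_{E,\delta}\limsup_{k\to\infty}\frac{\widim_\varepsilon(\Map_k(X,E,\delta),\dd_\infty)}{D_k},
\]
where the empty set has width $-\infty$. Let $\pi\colon X\to Y$ be equivariant and continuous, and let $\dd'$ be a compatible metric on $Y$. In the spirit of Liang \cite{Liang2}, we measure $\pi$ through neighborhoods of fibers:
\[
S_\Sigma(\pi,r)=\inf_{E,\delta,\eta}\limsup_{k\to\infty}\frac1{D_k}\log\sup_{y\in Y^{D_k}}\#\bigl(\{x\in\Map_k(X,E,\delta)\mid\dd'_\infty(\pi x,y)\le\eta\},\dd_\infty,r\bigr).
\]
Here $\eta>0$, and $\pi$ acts coordinatewise. For sofic groups we prove only the following analogue of Theorem \ref{thm:HOST}, and we make no claim about individual fibers.

\begin{theorem}
If $0\le\mdim_\Sigma(Y)<\mdim_\Sigma(X)$, then
\[
\mdim_\Sigma(X)\le\mdim_\Sigma(Y)+\liminf_{r\to0}\frac{S_\Sigma(\pi,r)}{\log(1/r)}.
\]
\end{theorem}

\begin{proof}
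Take $\mdim_\Sigma(Y)<\beta<\alpha<\mdim_\Sigma(X)$. There is $0<\tau<1$ such that, for all $E$ and $\delta$, we have $\widim_\tau(\Map_k(X,E,\delta),\dd_\infty)>\alpha D_k$ for infinitely many $k$. Take $F_1,\dots,F_\ell$ and $B$ from Proposition \ref{prop:volume}.

Let $E,\delta,\eta$ be given. Choose $E'$ and $\delta'$ such that $\widim_\eta(\Map_k(Y,E',\delta'),\dd'_\infty)\le\beta D_k$ for all large $k$. Enlarging $E$ and decreasing $\delta$ can only decrease the expression in the definition of $S_\Sigma$. By uniform continuity of $\pi$ and Chebyshev's inequality, we may therefore assume that $\pi$ maps $\Map_k(X,E,\delta)$ into $\Map_k(Y,E',\delta')$ for all $k$.

Compose $\pi$ with an $\eta$-embedding of $\Map_k(Y,E',\delta')$ into a complex of dimension at most $\beta D_k$, and apply Proposition \ref{prop:volume}. For infinitely many $k$ we obtain a set $Z\subset\Map_k(X,E,\delta)$ with $\diam(\pi Z,\dd'_\infty)<\eta$. It has a $1$-Lipschitz image of volume at least $e^{-BD_k}$ in a cube of dimension greater than $(\alpha-\beta)D_k$. Hence
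\[
\#(Z,\dd_\infty,r)\ge e^{-BD_k}r^{-(\alpha-\beta)D_k}\qquad(0<r<1).
\]
The constant $B$ does not depend on $E$, $\delta$ or $\eta$, so $S_\Sigma(\pi,r)\ge(\alpha-\beta)\log(1/r)-B$. Letting $r\to0$, $\alpha\to\mdim_\Sigma(X)$ and $\beta\to\mdim_\Sigma(Y)$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barak} T. Barak, \emph{An entropy bound for mean dimension of open covers}, arXiv:2610.08625.

\bibitem{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson, D. Zuckerman, \emph{Rectangles are nonnegative juntas}, SIAM J. Comput. \textbf{45} (2016), 1835--1869.

\bibitem{Gromov83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem{Gromov99} M. Gromov, \emph{Topological invariants of dynamical systems and spaces of holomorphic maps: I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{Gromov03} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

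\bibitem{GPW} Y. Gutman, G. Pessil, X. Wang, \emph{Double variational principle for dynamical dimension}, arXiv:2612.03908.

\bibitem{HOST} Q. Huo, K. Ouyang, R. Shi, M. Tsukamoto, \emph{Waist inequality and a Hurewicz-type theorem for mean dimension}, arXiv:2611.22390.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{KD} T. Kawabata, A. Dembo, \emph{The rate-distortion dimension of sets and measures}, IEEE Trans. Inform. Theory \textbf{40} (1994), 1564--1572.

\bibitem{Li} H. Li, \emph{Sofic mean dimension}, Adv. Math. \textbf{244} (2013), 570--604.

\bibitem{Liang1} B. Liang, \emph{Conditional mean dimension}, arXiv:2001.02603.

\bibitem{Liang2} B. Liang, \emph{Conditional sofic mean dimension}, arXiv:2401.09214.

\bibitem{Lindenstrauss} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

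\bibitem{LT} E. Lindenstrauss, M. Tsukamoto, \emph{Double variational principle for mean dimension}, Geom. Funct. Anal. \textbf{29} (2019), 1048--1109.

\bibitem{LW} E. Lindenstrauss, B. Weiss, \emph{Mean topological dimension}, Israel J. Math. \textbf{115} (2000), 1--24.

\bibitem{Milnor} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{Ostrand} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{ST} R. Shi, M. Tsukamoto, \emph{Application of waist inequality to entropy and mean dimension}, arXiv:2211.10158.

\bibitem{Tsukamoto1} M. Tsukamoto, \emph{On an analogue of the Hurewicz theorem for mean dimension}, preprint, 2022.

\bibitem{Tsukamoto2} M. Tsukamoto, \emph{Application of waist inequality to entropy and mean dimension: II}, preprint, 2023.

\bibitem{Yang} R. Yang, \emph{Mean dimension and rate-distortion function revisited}, arXiv:2510.08051.

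\end{thebibliography}

\end{document}
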